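\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P_1}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hp}{\mathcal H_p}
\newcommand{\cA}{\mathcal A_{2k}}
\newcommand{\cM}{\mathcal M_{2k}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
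\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A kernel for rigid meromorphic cocycles]{A Shimura--Shintani kernel for rigid meromorphic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negrini attached to each real quadratic discriminant $D$ a rigid meromorphic cocycle $J_{k,D}$ of weight $2k$ on $\SL_2(\Z[1/p])$. For odd $k\ge3$ she proved that those with $(\frac Dp)=1$, which have no poles, give coefficients of a cusp form of weight $k+1/2$. We remove the conditions on $D$ and $k$. The generating series over split, inert and ramified discriminants together, of bounded $p$-adic valuation, is an overconvergent cusp form of weight $k+1/2$. It is classical exactly when only split discriminants occur. In all other cases, its image under a continuous linear functional is classical if and only if the functional is a combination of annular residues.
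\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
The Shimura--Shintani correspondence of level one is encoded in one function of two variables. For even $k>2$, Kohnen and Zagier \cite{KZ1} showed that
\begin{equation}\label{KZ}
\sum_{D>0}D^{k-1/2}f_{k,D}(z)\,q^D,\qquad f_{k,D}(z)=\sum_{Q}Q(z,1)^{-k},\qquad q=e^{2\pi i\tau},
\end{equation}
is a cusp form of weight $2k$ in $z$ and of weight $k+1/2$ in $\tau$, and that both lifts are obtained by integrating against it. Here $Q$ runs through the integral binary quadratic forms of discriminant $D$.

Fix a prime $p$. In the theory of Darmon and Vonk \cite{DV1}, modular forms are replaced by cocycles of $\SL_2(\Z[1/p])$ with values in rigid meromorphic functions on $\Hp=\PP(\C_p)-\PP(\Q_p)$. Negrini \cite{Neg1} found the counterpart of $f_{k,D}$, namely the modular symbol
\begin{equation}\label{Jintro}
J_{k,D}\{r,s\}(z)=\sum_Q\eps_{r,s}(Q)\,Q(z,1)^{-k},\qquad r,s\in\PP(\Q).
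\end{equation}
Now $Q$ has coefficients in $\Z[1/p]$, and $\eps_{r,s}(Q)$ is the intersection number of the geodesic of $Q$ with the geodesic from $r$ to $s$. Her main theorem gives, for odd $k\ge3$, a cusp form of weight $k+1/2$ on $\Gamma(4p^2)$ with coefficients in rigid analytic cocycles. Its $D$-th coefficient is $D^{k-1/2}J_{k,D}$ if $D$ is a nonsquare with $(\frac Dp)=1$, and is zero if $(\frac Dp)\ne1$.

This leaves out every $D$ for which $p$ is inert or ramified in $\Q(\sqrt D)$. These are the discriminants for which $J_{k,D}$ has poles, at real multiplication points. The method of \cite{Neg1} lifts period polynomials of classical cusp forms, so it produces only cocycles without poles. Our aim is to determine in what sense the analogue of \eqref{KZ} stays modular when the missing terms are put back. The answer is that it ceases to be classical, but is an overconvergent $p$-adic form of the same weight.

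The closest later work is Negrini's Shintani lift \cite{Neg2}, which again concerns analytic cocycles. The modularity theorems of \cite{DV2} and \cite{DGL} concern divisors and the obstructions to lifting them to cocycles. Hassan \cite{Has} studies meromorphic cocycles of higher weight by regarding them as analytic on the upper half-plane of a quadratic extension of $\Q_p$, and we adopt this point of view. Families of Shintani lifts were constructed by Stevens \cite{Ste} and Park \cite{Park}, and $p$-adic families of definite ternary theta series are the main tool of Beneish, Darmon, Gehrmann and Roset \cite{BDGR}. To our knowledge, no modularity theorem was available for the meromorphic cocycles $J_{k,D}$ themselves.

\subsection*{Statement of results and outline}

Throughout, $p$ is any prime and $k\ge1$ is any integer. The sum \eqref{Jintro} vanishes for even $k$, so we allow a twist. Let $N\ge1$ be prime to $p$, and let $\psi$ be a nonzero $\bar\Q$-valued function on binary quadratic forms modulo $N$ with
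\[
\psi(-Q)=(-1)^{k-1}\psi(Q).
\]
We insert the factor $\psi(Q)$ in \eqref{Jintro} and write $\Gamma$ for the stabiliser of $\psi$ in $\SL_2(\Z[1/p])$. For odd $k$ one can take $\psi=1$. For even $k$ one can take the genus character attached to a prime $N\equiv3\pmod4$. In both cases $\Gamma=\SL_2(\Z[1/p])$.

The factor $D^{k-1/2}$ requires a choice of $p$-adic square roots. Let $\mathcal S$ be the set of $t\in\C_p^\times$ such that $t^2$ is the discriminant of a form over $\Z_p$; for odd $p$ this just says $t^2\in\Z_p$. Fix a function $\sigma:\mathcal S\to\bar\Q$ which is odd, locally constant and compactly supported, and extend it by zero. Put
\[
w(D)=\sigma(t)\,t^{2k-1}\quad(t^2=D),\qquad\qquad
\Omega=\sum_{D>0}w(D)\,J_{k,D}\,q^D .
\]
The value $w(D)$ does not depend on the sign of $t$, and it is a branch of $D^{k-1/2}$ wherever $\sigma=\pm1$. The cocycles $J_{k,D}$ for square $D$ are defined in Section \ref{sec:cocycles}. The poles of the coefficients of $\Omega$ lie in the compact set
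\[
\cL=\PP(\Q_p)\cup\bigcup_{\sigma(t)\neq0}\PP(\Q_p(t)),\qquad\text{and we put}\qquad \cX=\PP(\C_p)-\cL .
\]

\begin{thmA}
On $\cX$, the series $\Omega$ is an overconvergent cusp form of weight $k+1/2$ and level $4N^2p^\infty$, with coefficients in the rigid meromorphic cocycles of weight $2k$ for $\Gamma$.
\end{thmA}

For example, let $p$ and $k$ be odd, let $\psi=1$, and let $z\in\C_p$ lie in no quadratic extension of $\Q_p$. For any $p$-adically continuous choice of square roots,
\[
\sum_{D>0,\ p^2\nmid D}D^{k-1/2}J_{k,D}\{r,s\}(z)\,q^D
\]
is an overconvergent cusp form. No cocycle is lost by the condition $p^2\nmid D$, because $J_{k,p^2D}=p^{-k}J_{k,D}$. For $k\geq3$ the sum over all $D>0$ is still a $p$-adic cusp form, but it is not overconvergent (Proposition \ref{all}).

The next two theorems say exactly how much of $\Omega$ is classical.

\begin{thmB}
The series $\Omega$ is a classical modular form if and only if $\sigma$ is supported on $\Z_p$. In that case $\sigma$ is a function on $\Z/p^n\Z$ for some $n$, and $\Omega$ is a cusp form on $\Gamma_1(4N^2p^{2n})$ with coefficients in rigid analytic cocycles.
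\end{thmB}

Negrini's theorem is the case where $k\ge3$ is odd, $\psi=1$, $n=1$ and $\sigma=\pm1$ on $\Z_p^\times$. Even there, Theorem B adds a description of the coefficients of square index. For $k=1$ those coefficients are canonical only as cohomology classes, and we prove the modularity in cohomology.

\begin{thmC}
Suppose that $\sigma$ is not supported on $\Z_p$, and let $\lambda$ be a continuous linear functional on the space $\cO(\cX)$ of rigid analytic functions on $\cX$. The following are equivalent.
\begin{enumerate}
\item The series $\lambda(\Omega\{r,s\})$, for $r,s\in\PP(\Q)$, are classical forms of weight $k+1/2$ and of a common level.
\item $\lambda$ is a finite linear combination of annular residues $f\mapsto\res(z^if(z)\,dz)$ with $0\le i\le 2k-2$.
\end{enumerate}
\end{thmC}

Section \ref{sec:cocycles} defines the cocycles, and Section \ref{sec:theta} sets up the classical theta series on which everything rests. In Section \ref{sec:res} we show that the residues of $\Omega$ are theta series of this kind. This settles the split discriminants in Section \ref{sec:split}. The other discriminants are treated in Section \ref{sec:oc}. The key point is that $\mathrm{disc}(Q)^{k-1/2}Q(z,1)^{-k}$ is a harmonic function of $Q$, homogeneous of degree $k-1$. Its Taylor expansion produces classical theta series of unbounded weight. Rescaling $Q$ by an Eisenstein series of weight one brings them all to weight $k+1/2$, and by homogeneity it does not change their sum. Section \ref{sec:char} characterises residues among all functionals. The proofs are completed in Section \ref{sec:main}, where we also show that $\Omega$ is Hecke equivariant.

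\subsection*{Some notation}

We fix embeddings of $\bar\Q$ in $\C$ and in $\C_p$. We write $|\cdot|$ for the $p$-adic absolute value and $e(x)=e^{2\pi ix}$. Let $V$ be the space of rational forms $Q=[a,b,c]=aX^2+bXY+cY^2$, and let $L\subset V$ be the lattice of integral forms. Put $\Lambda=L[1/p]$, $L_p=L\otimes\Z_p$ and $D_Q=b^2-4ac$. The norm $\|\cdot\|$ of a polynomial or a matrix is the largest absolute value of a coefficient.

Let $G$ be the group of matrices of positive determinant in $\GL_2(\Z[1/p])$, and let $\Gamma_N\subset\Gamma$ be the principal congruence subgroup of level $N$ in $\SL_2(\Z[1/p])$. A matrix $\gamma$ acts on homogeneous rational functions of degree $2j$ in $X,Y$ by $F|\gamma=\det(\gamma)^{-j}F\circ\gamma$. It acts on functions on $V$ by ${}^\gamma\varphi(Q)=\varphi(Q|\gamma)$. The spaces $\cA\subset\cM$ of rigid analytic and rigid meromorphic functions on $\Hp$ carry the action
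\[
(f|\gamma)(z)=\det(\gamma)^k(cz+d)^{-2k}f(\gamma z),\qquad \gamma=\smat abcd .
\]
For a right $\Gamma$-module $A$, the space $\MS^\Gamma(A)$ consists of the maps $J:\PP(\Q)^2\to A$ with
\begin{equation}\label{symbol}
J\{x,y\}+J\{y,y'\}=J\{x,y'\},\qquad J\{\gamma x,\gamma y\}|\gamma=J\{x,y\}\quad(\gamma\in\Gamma).
\end{equation}
Rigid analytic and rigid meromorphic cocycles are the elements of $\MS^\Gamma(\cA)$ and $\MS^\Gamma(\cM)$.

Let $\HH$ be the complex upper half-plane and $\HH^*=\HH\cup\PP(\Q)$. For $x\in\HH^*$, let $\sgn_x(Q)\in\{0,\pm1\}$ be the sign of $ax\bar x+b\,\mathrm{Re}(x)+c$, or of $a$ if $x=\infty$. Put
\[
\eps_{x,y}(Q)=\tfrac12\big(\sgn_y(Q)-\sgn_x(Q)\big).
\]
This extends the intersection number in \eqref{Jintro}, for a suitable orientation. It is additive in $(x,y)$, it vanishes if $D_Q<0$, and $\eps_{x,y}(Q|\gamma)=\eps_{\gamma x,\gamma y}(Q)$ when $\det\gamma>0$.

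Let $\theta=\sum_{n\in\Z}q^{n^2}$. For $4\mid R$, we write $M_{k+1/2}(R)\supset S_{k+1/2}(R)$ for the $\C_p$-spans of the modular forms and cusp forms on $\Gamma_1(R)$ with algebraic coefficients. The diamond operator $\dia d$ acts on $F$ through the meromorphic form $F/\theta$ of weight $k$. Thus our character $\chi$ is $\chi(\frac{-4}{\cdot})^k$ in the convention of \cite{Shi}. We say that $(\sigma,\psi)$ \emph{has character $\chi$} if $\sigma(dt)\psi(dQ)=\chi(d)\sigma(t)\psi(Q)$ for all integers $d$ prime to $Np$.

A series $\sum x_Dq^D$ with coefficients in a $\C_p$-vector space $A$ is \emph{classical} if it lies in $M_{k+1/2}(R)\otimes A$ for some $R$. Let $\mathcal V\subset\C_p[[q]]$ be finite-dimensional. A \emph{relation} of $\mathcal V$ is a finitely supported sequence $\mu$ such that $\sum\mu_Da_D=0$ for all $\sum a_Dq^D\in\mathcal V$. By linear algebra,
\begin{equation}\label{relations}
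\sum x_Dq^D\in\mathcal V\otimes A\iff\sum\mu_Dx_D=0\ \text{ for every relation $\mu$ of $\mathcal V$}.
\end{equation}

\section{Rigid cocycles attached to arbitrary discriminants}\label{sec:cocycles}

In this section we define $J_{k,D}$ for every $D>0$ and locate its poles. A \emph{test function} is a $\bar\Q$-linear combination of indicator functions of cosets $Q_0+ML\subset V$ with $M\in\Q_{>0}$.

\begin{lemma}\label{rays}
Let $x,y\in\HH^*$ and $D\in\Q$, and let $\varphi$ be a test function invariant under $ML$. The restriction of $\varphi\,\eps_{x,y}$ to $\{D_Q=D\}$ is a finite linear combination of indicator functions of points and of rays $\{Q_1+nQ_2:n\ge0\}$, all contained in the support of $\varphi$. The coefficients lie in the $\Z$-span of the values of $\varphi/2$. For each ray, $Q_2=\pm M\ell^2$ and $\ell\mid Q_1$, where $\ell$ is a primitive integral linear form vanishing at a cusp in $\{x,y\}$. In particular there are no rays if $x,y\in\HH$ or if $D$ is not a square.
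\end{lemma}

\begin{proof}
By additivity and $\SL_2(\Z)$-equivariance, two cases suffice. Let first $x,y\in\HH$. If $\eps_{x,y}(Q)\ne0$, then $\sgn_{x'}(Q)=0$ for a point $x'$ on the segment from $x$ to $y$. The discriminant is positive definite on the plane $\sgn_{x'}=0$ and the segment is compact, so only finitely many $Q$ occur.

Now let $y=\infty$ and let $\mathrm{Im}(x)$ be large in terms of $D$ and $\varphi$. Then $\eps_{x,y}(Q)$ is $0$ if $a\ne0$, and is $-\frac12\sgn(b\,\mathrm{Re}(x)+c)$ if $a=0$. In the latter case $b^2=D$, and each class of $c$ modulo $M$ gives two rays with $\ell=Y$.
\end{proof}

The following is a slight extension of \cite[Theorem 2.1]{Neg1}.

\begin{proposition}\label{conv}
Let $D>0$ and $x,y\in\HH^*$. Assume that $x,y\in\HH$ or that $D$ is not a square. Then
\[
J_{k,D}\{x,y\}(z)=\sum_{Q\in\Lambda,\ D_Q=D}\psi(Q)\,\eps_{x,y}(Q)\,Q(z,1)^{-k}
\]
converges to an element of $\cM$, uniformly on each affinoid once finitely many terms are removed, and it satisfies \eqref{symbol}. It lies in $\cA$ if $D$ is a square in $\Q_p$.
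\end{proposition}

\begin{proof}
On an affinoid of $\Hp$, the function $z$ is bounded and $|\alpha z+\beta|\gg\max(|\alpha|,|\beta|)$ for $\alpha,\beta\in\Q_p$. If $D_Q=D$ and $\|Q\|$ is large, then $\|Q\|=\max(|a|,|c|)$. The identities
\[
4aQ(z,1)=(2az+b)^2-D,\qquad 4cQ(z,1)=(bz+2c)^2-Dz^2
\]
then give $|Q(z,1)|\gg\|Q\|$. By Lemma \ref{rays}, only finitely many nonzero terms have $\|Q\|$ below a given bound. This proves convergence. The poles are among the roots of the forms $Q$, and \eqref{symbol} follows from the properties of $\eps_{x,y}$.
\end{proof}

A function $J$ satisfying \eqref{symbol} gives a one-cocycle $\gamma\mapsto J\{x,\gamma^{-1}x\}$, whose class $[J]$ does not depend on $x$. Taking $x\in\HH$, we obtain $[J_{k,D}]\in H^1(\Gamma,\cA)$ also when $D$ is a square. For $k=D=1$ and $\psi=1$ this is, up to a constant, the logarithmic derivative of the winding cocycle of \cite{DPV}.

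\begin{lemma}\label{inject}
The map $\MS^\Gamma(\cA)\to H^1(\Gamma,\cA)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $J\{r,\gamma^{-1}r\}=f-f|\gamma$ for all $\gamma$. For each cusp $s$, the function $f-J\{r,s\}$ is fixed by the stabiliser of $s$ in $\Gamma_N$. It suffices to show that any such function is zero, and after conjugating by $\SL_2(\Z)$ we may assume $s=\infty$. A function invariant under $z\mapsto z+N$ is constant, since the points $z+Np^i$ accumulate at $z$. A constant fixed by $\mathrm{diag}(p^h,p^{-h})$ for some $h>0$ is zero.
\end{proof}

\begin{definition}
Fix a linear projection $\pi$ of $H^1(\Gamma,\cA)$ onto $\MS^\Gamma(\cA)$. If $D$ is a square, the coefficient $J_{k,D}$ in $\Omega$ is $\pi[J_{k,D}]$.
\end{definition}

For $k\ge2$ we will see in Theorem \ref{split} that $[J_{k,D}]$ already lies in $\MS^\Gamma(\cA)$, so that $\pi$ plays no role.

\begin{lemma}\label{poles}
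Let $r\ne s$ be cusps. Let $t\notin\Q_p$ satisfy $\sigma(t)\ne0$, and let $O$ be a nonempty compact open subset of $\Q_p(t)-\Q_p$. Modulo functions without poles in $O$, the functions $w(D)J_{k,D}\{r,s\}$ span a space of infinite dimension.
\end{lemma}

\begin{proof}
Consider the forms over $\Q_p$ with $w(D_Q)\ne0$ and with a root in $O$. They form an open set. It contains $t(\zeta-\zeta')^{-1}(X-\zeta Y)(X-\zeta'Y)$, where $\zeta\in O$ has conjugate $\zeta'$. By the Chinese remainder theorem, it contains a coset $Q_0+Np^mL\subset\Lambda$ on which $\psi\ne0$. This coset contains infinitely many pairwise nonproportional forms in the nonempty open real cone $\eps_{r,s}=1$.

Let $Q$ be one of them. Then $D_Q>0$, and the root of $Q$ in $O$ is irrational, so it determines $Q$ up to a scalar. In $J_{k,D_Q}\{r,s\}$ only the terms of $Q$ and $-Q$ are singular at this root, and these two terms are equal. So the functions in the statement have, together, infinitely many poles in $O$. Each of them has only finitely many, and the lemma follows.
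\end{proof}

\section{Theta series attached to a pair of cusps}\label{sec:theta}

The series of this section are classical. They appear in various forms in \cite{KZ2} and \cite{GZ}, and the Bernoulli terms below correspond to the caps of Funke and Millson \cite{FM}. We include a proof because we need the level and the behaviour at all cusps.

For a test function $\varphi$ and $x,y\in\HH^*$, put
\[
Z_D(\varphi)\{x,y\}=\sum_{D_Q=D}\varphi(Q)\,\eps_{x,y}(Q)\,e(uQ),\qquad Q=Q(X,Y),
\]
where a ray of Lemma \ref{rays} is summed as $e(uQ_1)/(1-e(uQ_2))$. The result does not depend on the decomposition into points and rays, since multiplying by all the denominators gives a finite sum. For $j\ge0$, let $\Theta_{j,D}(\varphi)\{x,y\}$ be the coefficient of $(2\pi iu)^j/j!$ in the Laurent expansion at $u=0$. A point $Q$ contributes $Q^j$, and a ray contributes
\begin{equation}\label{bern}
-\frac{Q_2^{\,j}}{j+1}\,B_{j+1}(Q_1/Q_2),
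\end{equation}
where $B_{j+1}$ is the Bernoulli polynomial. This is a homogeneous polynomial of degree $2j$ if $j\ge1$. If $j=0$, it has degree $0$ and its only possible pole is $\ell=0$. The symbols $\Theta_{j,D}$ are additive in $(x,y)$, and
\begin{equation}\label{equiv}
\Theta_{j,D}({}^\gamma\varphi)\{\gamma x,\gamma y\}\,|\,\gamma=\Theta_{j,D}(\varphi)\{x,y\}\qquad(\gamma\in G).
\end{equation}
For cusps $r,s$ we put $\Theta_j(\varphi)\{r,s\}=\sum_{D\ge0}\Theta_{j,D}(\varphi)\{r,s\}\,q^D$.

\begin{proposition}\label{theta}
Let $M\ge1$ be an integer and let $\varphi$ be a $\bar\Q$-valued function on $L/ML$, extended by zero to $V$.
\begin{enumerate}
\item For all cusps $r,s$, the series $\Theta_j(\varphi)\{r,s\}$ lies in $M_{j+3/2}(4M^2)\otimes\C_p(X,Y)$. The operator $\dia d$ replaces $\varphi$ by the function $Q\mapsto\varphi(dQ)$ on $L/ML$.
\item For each $g\in\SL_2(\Z)$ there is a linear operator $\mathcal W_g$ on test functions, commuting with $\SL_2(\Q)$, such that the expansion of $\Theta_j(\varphi)\{0,\infty\}$ at the cusp $g\infty$ is a constant multiple of $\Theta_j(\mathcal W_g\varphi)\{0,\infty\}$.
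\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\C$. Every pair of cusps is a sum of $\SL_2(\Z)$-translates of $(0,\infty)$. So by \eqref{equiv} we may take $(r,s)=(0,\infty)$, where $\eps_{r,s}(Q)=\frac12(\sgn a-\sgn c)$. Consider
\[
\cK_{\alpha,\beta}(u,v;\tau)=\sum_{\substack{m\in\alpha+\Z\\ n\in\beta+\Z}}\frac{\sgn m+\sgn n}2\,e(mn\tau+mu+nv),\qquad
\vartheta_\delta(v;\tau)=\sum_{m\in\delta+\Z}e(m^2\tau+mv).
\]
Here $u,v$ are small, and the terms with $mn=0$ are summed as above. If $\varphi$ is the indicator function of $M[\alpha,\delta,-\beta]+ML$, then
\begin{equation}\label{product}
Z(\varphi;u,\tau):=\sum_DZ_D(\varphi)\{0,\infty\}q^D=\cK_{\alpha,\beta}(MuX^2,-MuY^2;4M^2\tau)\;\vartheta_\delta(MuXY;M^2\tau).
\end{equation}

The function $\cK=\cK_{0,0}$ is Kronecker's function. By \cite[\S3]{Zag} it is meromorphic in $(u,v)\in\C^2$, it has period $1$ in $u$ and $v$, and it satisfies
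\begin{align*}
\cK(u+n\tau,v+m\tau;\tau)&=e(-mn\tau-mu-nv)\,\cK(u,v;\tau)&&(m,n\in\Z),\\
\cK(u/\xi,v/\xi;g\tau)&=\xi\,e(Cuv/\xi)\,\cK(u,v;\tau)&&(g=\smat ABCd\in\SL_2(\Z),\ \xi=C\tau+d).
\end{align*}
A geometric series over all of $\Z$ sums to zero. Hence
\[
\cK_{\alpha,\beta}(u,v;\tau)=e(\alpha\beta\tau+\alpha u+\beta v)\,\cK(u+\beta\tau,v+\alpha\tau;\tau),
\]
first for $0\le\alpha,\beta<1$, and then for all $\alpha,\beta$ by the first law. Using $1+C(A\tau+B)=A\xi$, we obtain
\[
\cK_{\alpha,\beta}(u/\xi,v/\xi;g\tau)=\xi\,e(Cuv/\xi)\,\cK_{A\alpha,A\beta}(u,v;\tau)\qquad\text{if }B\alpha,\ B\beta,\ B\alpha\beta\in\Z.
\]
The same computation with Jacobi's law for $\vartheta_0$ gives
\[
\vartheta_\delta(v/\xi;g\tau)=\frac{\theta(g\tau)}{\theta(\tau)}\,e(Cv^2/4\xi)\,\vartheta_{A\delta}(v;\tau)\qquad\text{if }4\mid C\text{ and }B\delta,\ B\delta^2\in\Z.
\]

Now let $g\in\Gamma_0(4M^2)$ and $\alpha,\beta,\delta\in M^{-1}\Z$. Apply these two laws to the conjugates of $g$ that act on $4M^2\tau$ and on $M^2\tau$. In \eqref{product} the exponential factors are $e(\mp Cu^2X^2Y^2/4\xi)$, so they cancel. Also $\theta(M^2\tau)/\theta(\tau)$ is invariant under $g$. Since $Ad\equiv1\pmod M$, we get
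\[
Z(\varphi;u/\xi,g\tau)=\xi\,\frac{\theta(g\tau)}{\theta(\tau)}\,Z(\varphi(d\,\cdot);u,\tau).
\]
The coefficient of $u^j$ is the transformation law in (1).

It remains to prove (2), which also gives holomorphy at the cusps. The second law for $\cK$ and Poisson summation give
\begin{align*}
\cK_{\alpha,\beta}(u/\tau,v/\tau;-1/\tau)&=\tau\,e(uv/\tau)\,\cK(u-\beta,v-\alpha;\tau),\\
\vartheta_\delta(v/\tau;-1/\tau)&=\sqrt{\tau/2i}\;e(v^2/4\tau)\sum_{m\in\frac12\Z}e(m^2\tau+mv-2m\delta).
\end{align*}
Substituting in \eqref{product}, we find for every test function $\varphi$ that
\begin{gather*}
Z(\varphi;u/\tau,-1/\tau)=\tau\sqrt{\tau/2i}\;Z(\hat\varphi;u,\tau),\\
\hat\varphi(Q)=\frac1{4M^3}\sum_{Q'\in V/ML}\varphi(Q')\,e(D_Q+D_{Q'}-D_{Q+Q'}).
\end{gather*}
In the last formula $M$ is any integer that is sufficiently divisible in terms of $\varphi$ and $Q$. Moreover $\tau\mapsto\tau+1$ replaces $\varphi(Q)$ by $e(D_Q)\varphi(Q)$. Both operations commute with $\SL_2(\Q)$, which preserves discriminants and volumes. We obtain $\mathcal W_g$ by writing $g$ as a word in these two generators.
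\end{proof}

\section{The residues of $\Omega$}\label{sec:res}

Let $\mathcal P$ be the space of homogeneous polynomials of degree $2k-2$ in $X,Y$ over $\C_p$. For a compact open subset $B$ of $\cL$, there is a unique continuous linear map $\Res_B:\cO(\cX)\to\mathcal P$ such that
\[
\Res_Bf=\sum_{\zeta\in B}\res_{z=\zeta}\big((X-zY)^{2k-2}f(z)\,dz\big)
\]
for rational functions $f$ with poles in $\cL$. Indeed, these functions are dense. If $B$ is cut out by a disc in $\C_p$ whose boundary circle misses $\cL$, then $\Res_B$ is the annular residue along that circle. The general case follows by additivity and $\Res_\cL=0$. The coefficients of the maps $\Res_B$ are the \emph{residues} of Theorem C. A change of variable gives $\Res_B(f|\gamma)=(\Res_{\gamma B}f)|\gamma$.

If $t^2=D_Q\ne0$, let $\zeta(Q,t)=(t-b:2a)=(-2c:t+b)$ be the corresponding root of $Q$. It satisfies $\zeta(Q|\gamma,t)=\gamma^{-1}\zeta(Q,t)$. For $Q\in V\otimes\Q_p$ put
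\[
\varphi_B(Q)=\sum_{t^2=D_Q}\sigma(t)\,\mathbf 1_B(\zeta(Q,t)),\qquad\text{so that}\qquad\varphi_{\gamma B}={}^\gamma\varphi_B .
\]
We extend $\psi$ by zero from $\Lambda$ to $V$, and put $\kappa=(-1)^{k-1}\binom{2k-2}{k-1}$. The next result extends \cite[Theorem 4.1]{Neg1}.

\begin{proposition}\label{residue}
The function $\psi\varphi_B$ is a test function. Under the assumptions of Proposition \ref{conv},
\[
\Res_B\big(w(D)J_{k,D}\{x,y\}\big)=\kappa\,\Theta_{k-1,D}(\psi\varphi_B)\{x,y\}.
\]
\end{proposition}

\begin{proof}
The function $\varphi_B$ is locally constant. Since $\sigma$ is odd, $\varphi_B(Q)\ne0$ forces one root of $Q$ to lie in $B$ and the other in $\cL-B$. These two compact sets are at positive chordal distance, and the chordal distance between the roots is $|t|/\|Q\|$. So $\varphi_B$ has compact support, which proves the first claim.

For the second, we have
\[
\res_{z=\zeta(Q,t)}\big((X-zY)^{2k-2}Q(z,1)^{-k}dz\big)=\kappa\,t^{1-2k}\,Q(X,Y)^{k-1}.
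\]
By $\GL_2(\C_p)$-equivariance it is enough to check this for $Q=tXY$, where $\zeta(Q,t)=0$ and it is the binomial theorem. Multiply by $w(D)=\sigma(t)t^{2k-1}$ and sum.
\end{proof}

\begin{corollary}\label{resclassical}
If $\sigma$ vanishes on $\Q_p$, then $\Res_B\Omega$ is classical for every $B$.
\end{corollary}

\begin{proof}
No square $D$ occurs, so $\Res_B\Omega=\kappa\,\Theta_{k-1}(\psi\varphi_B)$. Choose $h$ such that $\varphi(Q)=(\psi\varphi_B)(p^{-h}Q)$ is supported on $L$. Then $\Theta_{k-1}(\psi\varphi_B)$ is a constant multiple of $U_{p^2}^h\Theta_{k-1}(\varphi)$. Apply Proposition \ref{theta}, and recall that $U_{p^2}$ preserves $M_{k+1/2}(R)$ when $p\mid R$ \cite[Theorem 1.7]{Shi}.
\end{proof}

\section{The split discriminants}\label{sec:split}

In this section $\sigma$ is an odd function on $\Z_p/p^n\Z_p$, so that $\cX=\Hp$. We put $M=Np^n$.

A \emph{harmonic cocycle} is a finitely additive $\mathcal P$-valued function $\mathbf c$ on the compact open subsets of $\PP(\Q_p)$, of total mass zero. The \emph{balls} are the sets $\gamma\Z_p$ with $\gamma\in G$. We call $\mathbf c$ \emph{bounded} if $\|\mathbf c\|=\sup_{\gamma\in G}\big\|\mathbf c(\gamma\Z_p)|\gamma\big\|$ is finite. Let
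\[
\mathcal U_h=\{z:\ |z|\le p^h\text{ and }|z-a|\ge p^{-h}\text{ for all }a\in\Q_p\}.
\]
We call $f\in\cA$ \emph{bounded} if the functions $f|\gamma$, for $\gamma\in G$, are uniformly bounded on $\mathcal U_0$. The following fact is well known.

\begin{lemma}\label{poisson}
The map $f\mapsto(B\mapsto\Res_Bf)$ is injective on bounded functions, and every bounded harmonic cocycle is the image of a bounded function.
\end{lemma}

\begin{proof}
The second claim is the theorem on the $p$-adic Poisson kernel (\cite{Tei}, \cite[\S\S2.2--2.3]{DT}). On bounded harmonic cocycles, the integral $\int(z-t)^{-1}d\mathbf c(t)$ is a $\GL_2(\Q_p)$-equivariant right inverse of the residue map. The Amice--V\'elu--Vishik estimate bounds it on $\mathcal U_0$ by a constant times $\|\mathbf c\|$, so by equivariance it is a bounded function.

For the first claim, let $f$ have bound $1$ and no residues. Its Mittag-Leffler expansion on $\mathcal U_h$ has the form
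\[
f=\sum_{i\ge0}b_iz^i+\sum_a\sum_{i\ge2k}b_{a,i}(z-a)^{-i},\qquad a\in p^{-h}\Z/p^{h+1}\Z.
\]
We have $|f|\le p^{hk}$ on $a+p^h\mathcal U_0$ and $|f|\le p^{-hk}$ on $p^{-h}\mathcal U_0$. Cauchy's estimates give $|b_{a,i}|\le p^{h(k-i)}$ and $|b_i|\le p^{-h(k+i)}$. So $|f|\le p^{2kh_0-kh}$ on $\mathcal U_{h_0}$ for all $h\ge h_0$, and $f=0$.
\end{proof}

\begin{theorem}\label{split}
The series $\sum_{D>0}w(D)[J_{k,D}]q^D$ lies in $S_{k+1/2}(4M^2)\otimes H^1(\Gamma,\cA)$. It has character $\chi$ if $(\sigma,\psi)$ does. If $k\ge2$ and $D$ is a square, then $[J_{k,D}]\in\MS^\Gamma(\cA)$.
\end{theorem}

\begin{proof}
For all $x,y\in\HH^*$ put
\[
\mathbf c_D\{x,y\}(B)=\kappa\,\Theta_{k-1,D}(\psi\varphi_B)\{x,y\}.
\]
This is additive in $(x,y)$ and in $B$, and it has total mass zero. By \eqref{equiv} it is $\Gamma$-invariant, and
\begin{equation}\label{moveball}
\mathbf c_D\{x,y\}(\gamma\Z_p)\,|\,\gamma=\kappa\,\Theta_{k-1,D}\big({}^{\gamma^{-1}}\psi\cdot\varphi_{\Z_p}\big)\{\gamma^{-1}x,\gamma^{-1}y\}\qquad(\gamma\in G).
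\end{equation}

\smallskip\noindent\emph{Step 1: the level.}
A form over $\Q_p$ has one root in $\Z_p$ and the other outside exactly when $|a|<|b|$ and $|c|\le|b|$. If $\zeta$ is the root in $\Z_p$, then $\varphi_{\Z_p}(Q)=\sigma(2a\zeta+b)$ and $|2a\zeta+b|=|b|$. So $\varphi_{\Z_p}(Q)=0$ unless $|b|=p^{-i}$ with $0\le i<n$. These conditions imply $Q\in L_p$ and depend only on $Q$ modulo $p^n$. By Hensel's lemma applied to $p^{-i}Q$, the class of $Q$ modulo $p^n$ determines $\zeta$ modulo $p^{n-i}$, and hence $2a\zeta+b$ modulo $p^n$.

The test functions in \eqref{moveball} are therefore functions on $L/ML$, and there are finitely many of them. By Proposition \ref{theta}, for cusps $r,s$ the series $\sum_D\mathbf c_D\{r,s\}(B)q^D$ is a modular form of weight $k+1/2$ and level $4M^2$. It has character $\chi$ if $(\sigma,\psi)$ does, because $\zeta(dQ,dt)=\zeta(Q,t)$.

\smallskip\noindent\emph{Step 2: cuspidality.}
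As $\psi$ and $B$ are arbitrary, we may take $(r,s)=(0,\infty)$. By Proposition \ref{theta}(2), it is enough to show that
\[
m(B):=\mathcal W_g(\psi\varphi_B)(Q)
\]
vanishes whenever $g\in\SL_2(\Z)$ and $D_Q=0$. The function $m$ is additive, of total mass zero. For $\gamma\in\SL_2(\Z[1/p])$ we have $m(\gamma B)=\mathcal W_g({}^{\gamma^{-1}}\psi\cdot\varphi_B)(Q|\gamma)$. This group has two orbits on balls, and a test function takes finitely many values. So $m$ takes finitely many values on balls.

The same formula shows that $m$ is invariant under the stabiliser of $Q$ in $\Gamma_N$. After a change of coordinate in $\SL_2(\Z)$, the form $Q$ is a multiple of $Y^2$ and $m$ is invariant under translation by $N\Z[1/p]$. This group is dense in $\Q_p$, so $m(a+p^i\Z_p)=p^{-i}m(\Z_p)$ for all $a\in\Q_p$ and $i\in\Z$. Finiteness forces $m=0$.

\smallskip\noindent\emph{Step 3: boundedness.}
By Lemma \ref{rays}, the right side of \eqref{moveball} is a combination, with bounded coefficients, of powers $Q^{k-1}$ with $Q\in L$ and of terms \eqref{bern} with $Q_1\in L$ and $Q_2=\pm M\ell^2$. Its Gauss norm is thus bounded independently of $\gamma$. Hence every finite linear combination of the $\mathbf c_D\{x,y\}$ that takes values in $\mathcal P$ is a bounded harmonic cocycle.

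If $Q$ splits over $\Q_p$, then $|Q(z,1)|=\|Q\|\ge|D_Q|^{1/2}$ on $\mathcal U_0$. So for $x,y\in\HH$ the function $w(D)J_{k,D}\{x,y\}$ is bounded. By Proposition \ref{residue} its residues are $\mathbf c_D\{x,y\}$.

For $k\ge2$ all the $\mathbf c_D\{x,y\}$ take values in $\mathcal P$. By Lemma \ref{poisson}, their unique bounded preimages extend $w(D)J_{k,D}$ from $\HH\times\HH$ to a function on $\HH^*\times\HH^*$ satisfying \eqref{symbol}. So $w(D)[J_{k,D}]\in\MS^\Gamma(\cA)$. Given a square $D$, we can choose $\sigma$ with $w(D)\ne0$. This proves the last assertion.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $k\geq1$. Let $\mu$ be a relation of $S_{k+1/2}(4M^2)$, or of its $\chi$-eigenspace if $(\sigma,\psi)$ has character $\chi$, and put $\mathbf c_\mu=\sum\mu_D\mathbf c_D$. Steps 1 and 2 give $\mathbf c_\mu\{r,s\}=0$ for all cusps $r,s$. So for $x\in\HH$, the function $\mathbf c_\mu\{x,r\}$ does not depend on the cusp $r$. Its values can have a pole only at $r$. Hence they lie in $\mathcal P$, even when $k=1$.

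Let $f_x$ be the bounded function with residues $\mathbf c_\mu\{x,r\}$. By uniqueness, $f_{\gamma x}|\gamma=f_x$ for $\gamma\in\Gamma$, and
\[
\sum_D\mu_Dw(D)J_{k,D}\{x,\gamma^{-1}x\}=f_x-f_{\gamma^{-1}x}=f_x-f_x|\gamma .
\]
Thus $\sum\mu_Dw(D)[J_{k,D}]=0$, and \eqref{relations} completes the proof.
\end{proof}

\section{The inert and ramified discriminants}\label{sec:oc}

In this section $\sigma$ vanishes on $\Q_p$. Our goal is to show that $\Omega$ is overconvergent.

\subsection{Overconvergent forms}

Let $4p\mid R$. Consider $X_1(R)$ over $\C_p$, with its line bundle $\omega$ of forms of weight one. Let $W_1$ be the component of the ordinary locus that contains $\infty$. We use the following standard facts; see \cite{Kat}, \cite{Col} and \cite[\S\S9, 12]{DI}.
\begin{itemize}
\item $W_1$ is an affinoid with smooth irreducible reduction. The sup norm of a function on $W_1$ is the supremum of the absolute values of its $q$-expansion coefficients.
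\item The cusps in $W_1$ are those whose denominator is divisible by the $p$-part of $R$.
\item A cofinal family of strict neighbourhoods $W_\rho$ of $W_1$, for $\rho\in p^\Q$ slightly less than $1$, is obtained by attaching an annulus $\rho\le|T|<1$ at each of the finitely many points missing from the reduction. The norm of a function on the circle $|T|=\rho'$ tends to its norm on $W_1$ as $\rho'\to1$.
\end{itemize}

\begin{definition}\label{defoc}
Let $U\subset\cX$ be an affinoid. A series $F\in\cO(U)[[q]]$ is an \emph{overconvergent cusp form} of weight $k+1/2$ and level $R$ if, for some $\rho<1$, the series $\theta F$ is the $q$-expansion of a section of $\omega^{k+1}$ on $U\times W_\rho$ that vanishes to higher order than $\theta$ at each cusp of $W_1$.

A series with coefficients in $\MS^\Gamma(\cM)$ is an \emph{overconvergent cusp form on $\cX$} of level $4N^2p^\infty$ if, for every $U$, its values at all pairs $\{r,s\}$ have this property, with the same $R=4N^2p^{2m}$ and the same $\rho$.
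\end{definition}

After division by $\theta^{2k+2}$, this is the description of half-integral weight forms used by Ramsey \cite{Ram}. The first lemma is a $p$-adic Bernstein inequality.

\begin{lemma}\label{bernstein}
Let $f$ be a rational function of degree at most $n$ on $X_1(R)$, without poles on $W_\rho$. Then $\|f\|_{W_\rho}\le\rho^{-n}\|f\|_{W_1}$.
\end{lemma}

\begin{proof}
We may assume $f\neq0$. On one of the annuli write $f=\sum a_iT^i$. The logarithm of $\max_i|a_i|\rho'^{\,i}$ is a piecewise linear function of $\log\rho'$. Suppose that it has slope $i\ne0$ near some $\rho'\in p^\Q$, and choose $\alpha$ with $|\alpha|=|a_i|\rho'^{\,i}$. By the Newton polygon, $f-\alpha$ has $\max(i,-i)$ zeros on the circle $|T|=\rho'$. So all slopes lie between $-n$ and $n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{cusp}
Let $F$ be a form of half-integral weight on $\Gamma_1(R)$ whose coefficients are supported on $D\equiv D_0\pmod{p^m}$, where $p^m\nmid2D_0$. Then $F$ vanishes at the cusps of $W_1$.
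\end{lemma}

\begin{proof}
Such a cusp can be written as $g\infty$, where $g=\smat ABCd\in\SL_2(\Z)$ and $C$ is divisible by as high a power of $p$ as we wish. Let $R'$ be the prime-to-$p$ part of $R$. Put $h=R'/p^m$, $y=hd^2$ and $n_h=\smat1h01$. Then
\[
n_h\,g\,n_{-y}\,g^{-1}=\begin{pmatrix}1+yAC+hyC^2&h(1-A^2d^2)-hyAC\\ yC^2&1-yAC\end{pmatrix}\in\Gamma_1(R).
\]
The form $F^2$ has integral weight, and $F^2|n_h=e(2hD_0)F^2$. Hence $F^2|g=e(2hD_0)\,F^2|g\,n_{-y}$. Since $e(2hD_0)\ne1$, the constant term of $F^2|g$ is zero.
\end{proof}

Following Katz and Coleman, we will change weights by dividing by an Eisenstein series congruent to $1$. Let $m\ge2$ and $p^m\mid R$. For $0<a<p^m$ prime to $p$, Hecke's series
\[
\mathcal G_a=\frac12-\frac a{p^m}+\sum_{n\ge1}\Big(\#\{l\mid n:\ l\equiv a\}-\#\{l\mid n:\ l\equiv-a\}\Big)q^n,
\]
with congruences modulo $p^m$, has weight one on $\Gamma_1(p^m)$. It satisfies $\dia d\mathcal G_a=\mathcal G_{a'}$, where $a'd\equiv a$. Let $E$ be $\mathcal G_1$ divided by its constant term. That term has valuation $-m$, and we obtain
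\begin{equation}\label{Econg}
E\equiv1,\qquad d\cdot\dia dE\equiv1\pmod{p^m\Z_p[[q]]}.
\end{equation}
A power of $E$, divided by a lift of a power of the Hasse invariant, is a function on $W_1$ at distance less than $1$ from the constant $1$. So $E$ has no zero on $W_1$, and none on $W_\rho$ when $\rho$ is close to $1$.

\subsection{The local expansions}

Fix an affinoid $U\subset\cX$. The set $\cY=\{Q\in L_p:w(D_Q)\ne0\}$ is compact and open, and it consists of anisotropic forms. Let $\mathcal R$ be a set of representatives for $p^\Z\SL_2(\Z)\backslash G$, and put $H(\gamma)=\|\gamma\|^2/|\det\gamma|$. The set $\mathcal R$ indexes the vertices of the Bruhat--Tits tree, and $H(\gamma)$ is $p$ raised to the distance from the standard vertex. So $H(\gamma)\to\infty$ on $\mathcal R$.

\begin{lemma}\label{height}
There is $C_1\ge1$ such that, for all $\gamma\in G$, $z\in U$, $Q\in\cY$ and $P\in V\otimes\C_p$,
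\[
|(Q|\gamma)(z,1)|\ge C_1^{-1}H(\gamma),\qquad|(P|\gamma)(z,1)|\le C_1H(\gamma)\|P\|.
\]
\end{lemma}

\begin{proof}
The second inequality holds because $z$ is bounded on $U$. By compactness, $|Q(v)|\gg\|v\|^2$ for $Q\in\cY$ and $v\in\Q_p^2$. Applying this to the columns of $\gamma$ gives $\|Q|\gamma\|\gg H(\gamma)$. The roots of $Q|\gamma$ lie in $\cL$, which is at positive chordal distance from $U$. Factoring $Q|\gamma$ into linear forms and using Gauss's lemma, we get $|(Q|\gamma)(z,1)|\gg\|Q|\gamma\|$.
\end{proof}

For $Q\in V\otimes\Q_p$ with $w(D_Q)\ne0$, count the $\gamma\in\mathcal R$ with $Q\in L_p|\gamma$. This number is finite by Lemma \ref{height}. By Witt's theorem, $\GL_2(\Q_p)$ acts transitively on the forms of a given nonzero discriminant, so the number is a function $\nu(D_Q)$ of the discriminant. It is positive by the definition of $\mathcal S$, and $\nu(u^2D)=\nu(D)$ for $u\in\Z_p^\times$. Since $\Lambda\cap(L_p|\gamma)=L|\gamma$, we obtain
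\begin{equation}\label{unfold}
\begin{gathered}
\Omega\{r,s\}(z)=\sum_{\gamma\in\mathcal R}\ \sum_{Q\in L\cap\cY}\eps_{\gamma r,\gamma s}(Q)\,\Phi_\gamma(Q)\,q^{D_Q},\\
\text{where}\qquad\Phi_\gamma(Q)=\frac{\psi(Q|\gamma)\,w(D_Q)}{\nu(D_Q)\,(Q|\gamma)(z,1)^k}\in\cO(U).
\end{gathered}
\end{equation}

For $Q_0\in L\cap\cY$ and $\gamma\in\mathcal R$, expand by the binomial series
\begin{equation}\label{taylor}
\phi(Q)=\Phi_\gamma(Q_0)\Big(\frac{D_Q}{D_{Q_0}}\Big)^{k-1/2}\Big(\frac{(Q|\gamma)(z,1)}{(Q_0|\gamma)(z,1)}\Big)^{-k}=\sum_{n\ge0}h_n(Q-Q_0).
\end{equation}
Here $h_n$ is a homogeneous polynomial of degree $n$ in $a,b,c$, with coefficients in $\cO(U)$. We call a function \emph{harmonic} if it is killed by $\Delta=\partial_b^2-\partial_a\partial_c$.

\begin{lemma}\label{local}
There are $C_2>0$ and $0<\varrho<\min_{Q\in\cY}|4D_Q|$, independent of $Q_0$ and $\gamma$, such that:
\begin{enumerate}
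\item $\|h_n\|\le C_2H(\gamma)^{-k}\varrho^{-n}$;
\item $\phi(Q)=\Phi_\gamma(Q)$ and $Q\in\cY$, if $Q\in Q_0+NL$ and $\|Q-Q_0\|<\varrho$;
\item $\phi(uQ)=u^{k-1}\phi(Q)$, if $\|Q-Q_0\|<\varrho$ and $|u-1|<\varrho$;
\item each $h_n$ is harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
On the polydisc $\|Q-Q_0\|\le\varrho$, the two ratios in \eqref{taylor} differ from $1$ by at most $\varrho/|D_{Q_0}|$ and $C_1^2\varrho$. For small $\varrho$ both binomial series therefore converge there and are bounded by $1$. By Lemma \ref{height} we have $\|\Phi_\gamma(Q_0)\|\ll H(\gamma)^{-k}$. This gives (1), and (3) is clear from the formula. Part (2) holds for small $\varrho$ because $\sigma$ is invariant under an open subgroup of $\Z_p^\times$ and $\nu$ is invariant under squares of units.

Part (4) is Kelvin's transform. The function $f(Q)=Q(x,y)^{-k}$ is harmonic for any $x,y$, since $(xy)^2-x^2y^2=0$. It is homogeneous of degree $-k$, so Euler's identity gives
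\[
\Delta(D_Q^{\,s}f)=2s(2s+1-2k)\,D_Q^{\,s-1}f .
\]
This vanishes for $s=k-1/2$. Hence $\phi$ is harmonic, and so is each homogeneous part of its Taylor series.
\end{proof}

\subsection{Summing the theta series}

\begin{theorem}\label{oc}
If $\sigma$ vanishes on $\Q_p$, then $\Omega$ is an overconvergent cusp form on $\cX$ of weight $k+1/2$ and level $4N^2p^\infty$. It has character $\chi$ if $(\sigma,\psi)$ does.
\end{theorem}

\begin{proof}
Choose $m\ge2$ with $\eta:=p^{-m}/\varrho<1$, and put $M=Np^m$ and $R=4M^2$. The set $L\cap\cY$ is a finite union of cosets $Q_0+ML$. So \eqref{unfold} expresses $\Omega\{r,s\}$ as the sum of the series
\[
F_{\gamma,Q_0}=\sum_{Q\in Q_0+ML}\eps(Q)\,\phi(Q)\,q^{D_Q},\qquad\eps=\eps_{\gamma r,\gamma s}.
\]

Fix $\gamma$ and $Q_0$. Write $h_n(Q-Q_0)=\sum_{j\le n}h_{n,j}(Q)$, with $h_{n,j}$ homogeneous of degree $j$. Each $h_{n,j}$ is harmonic. The harmonic polynomials of degree $j$ form a space of dimension $2j+1$, spanned by the coefficients of $Q(X,Y)^j$. No rays occur for the coset $Q_0+ML$, since its forms are anisotropic. So Proposition \ref{theta} gives
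\[
g_{n,j}:=\sum_{Q\in Q_0+ML}\eps(Q)\,h_{n,j}(Q)\,q^{D_Q}\in M_{j+3/2}(R)\otimes\cO(U).
\]
By Lemma \ref{cusp}, applied to the series of a rational basis of harmonic polynomials, these forms vanish at the cusps of $W_1$.

Now consider the meromorphic form of weight $k+1/2$
\begin{equation}\label{Fn}
F_n:=\sum_{j\le n}E^{k-1-j}g_{n,j}=E^{k-1}\sum_{Q\in Q_0+ML}\eps(Q)\,h_n(E^{-1}Q-Q_0)\,q^{D_Q}.
\end{equation}
By \eqref{Econg}, the three coefficients of $E^{-1}Q-Q_0$ lie in $p^m\Z_p[[q]]$. So by Lemma \ref{local}(1), the $q$-expansion of $F_n$ is bounded by $C_2H(\gamma)^{-k}\eta^n$. Lemma \ref{local}(3) is an identity of convergent power series in $(u-1)/p^m$, so we may substitute $u=E^{-1}$ in it. This gives
\begin{equation}\label{sumFn}
\sum_{n\ge0}F_n=E^{k-1}\sum_{Q\in Q_0+ML}\eps(Q)\,\phi(E^{-1}Q)\,q^{D_Q}=F_{\gamma,Q_0}.
\end{equation}

For each $z\in U$, the function $\theta F_n/E^{k+1}$ is the quotient of a holomorphic form of weight $n+2$ by $E^{n+2}$. Its degree is therefore at most $(n+2)\delta$, where $\delta=\deg\omega$. Choose $\rho<1$ such that $E$ has no zero on $W_\rho$ and $\eta\rho^{-\delta}<1$. This choice does not depend on $\gamma$, $Q_0$, $r$ or $s$. Lemma \ref{bernstein} gives
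\[
\|\theta F_n/E^{k+1}\|_{U\times W_\rho}\le C_2\,\rho^{-2\delta}\,H(\gamma)^{-k}\,(\eta\rho^{-\delta})^n .
\]
Hence the sum of the $\theta F_n$ over all $n$, $Q_0$ and $\gamma$ converges to a section of $\omega^{k+1}$ on $U\times W_\rho$. By \eqref{sumFn} its $q$-expansion is $\theta\,\Omega\{r,s\}$. The vanishing condition at the cusps holds for each term and passes to the limit.

Finally, $\dia d$ is an automorphism of $W_1$, so it may be applied term by term. In \eqref{Fn} it replaces $E$ by $E_d=\dia dE$, and it replaces the coset by $\{Q\in L:dQ\in Q_0+ML\}$. By \eqref{Econg} and Lemma \ref{local}, for such $Q$ we have
\[
E_d^{k-1}\phi(E_d^{-1}Q)=E_d^{k-1}\phi\big((dE_d)^{-1}dQ\big)=d^{1-k}\Phi_\gamma(dQ).
\]
If $(\sigma,\psi)$ has character $\chi$, this equals $\chi(d)\Phi_\gamma(Q)$. Summing over $Q_0$ and $\gamma$ gives $\dia d\Omega=\chi(d)\Omega$.
\end{proof}

\begin{remark}\label{descent}
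The level in the proof depends on $U$, but it can be lowered afterwards. By the theory of the canonical subgroup \cite{Kat,Col}, an overconvergent form of level $4N^2p^{2m}$ that is fixed by all $\dia d$ with $d\equiv1\pmod{4N^2p^n}$, where $n\geq1$, comes from level $4N^2p^n$. This applies to $\Omega$ whenever $\sigma$ is invariant under $1+p^n\Z_p$.
\end{remark}

\section{A characterisation of residues}\label{sec:char}

The proposition below is in the spirit of Morita's irreducibility theorems \cite{Mor}. The idea of separating discs by showing that they carry nonisomorphic modules for the Lie algebra is familiar from \cite{OS}. We give a direct proof, because our group is too small to act transitively on $\cL$.

\begin{proposition}\label{morita}
Let $\mathcal N\subset\cM\cap\cO(\cX)$ be a subspace stable under $\Gamma_N$. Assume that every nonempty open subset of $\cL$ contains a pole of some element of $\mathcal N$. Then every continuous functional $\lambda$ on $\cO(\cX)$ that kills $\mathcal N$ is a finite linear combination of residues.
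\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a family of discs.}
Let $\partial=d/dz$. Differentiating the action of $\smat1{Np^i}01$ and of its transpose, as $i\to\infty$, shows that the closure $\overline{\mathcal N}$ is stable under the Lie algebra $\mathfrak g$ spanned by
\[
\partial,\qquad z\partial+k,\qquad z^2\partial+2kz.
\]
The group $\SL_2(\C_p)$ normalises $\mathfrak g$ and respects residues. So we may change the coordinate and assume that $\infty\notin\cL$. The space $\cO(\cX)$ is then replaced by the space of analytic functions on $\cX$ that vanish to order $2k$ at $\infty$.

The functional $\lambda$ is continuous for the sup norm on $U=\{z:\mathrm{dist}(z,\cL)\ge\rho_1\}$, for some $\rho_1\in p^\Q$. The distances between points of $\cL$ accumulate only at $0$, so we can choose $\rho<\rho_1$ in $p^\Q$ that is not one of them. Cover $\cL$ by disjoint discs $B_i=\{|z-\zeta_i|<\rho\}$, for $1\le i\le l$, with $\zeta_i\in\cL$. Then $|\zeta_i-\zeta_j|>\rho$ for $i\ne j$. Since $\cL\cap B_i$ is compact, every function $f$ in our space has a Mittag-Leffler expansion
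\begin{equation}\label{ML}
f=\sum_{i=1}^l\sum_{n\ge1}a_{i,n}(z-\zeta_i)^{-n},\qquad |a_{i,n}|=O(\rho_2^{\,n})\text{ for some }\rho_2<\rho .
\end{equation}
The finitely many functionals $a_{i,n}$ with $n<2k$ are combinations of residues.

Let $\mathcal B$ be the closure of $\mathcal N$ in $\cO(U)$. It is stable under $\mathfrak g$ and killed by the continuous extension of $\lambda$. We will show that $v_i=(z-\zeta_i)^{-2k}$ lies in $\mathcal B$ for each $i$. Then so do its derivatives, and $\lambda$ vanishes on the common kernel of the $a_{i,n}$ with $n<2k$. This will prove the proposition. By symmetry it suffices to treat $i=1$.

\smallskip\noindent\emph{Step 2: a module over a Tate algebra.}
Let $\mathbb T$ be the ring of power series in $x$ that converge for $|x|\le p^{-1/(p-1)}/\rho$. Recall that $1\le|n!|\,p^{n/(p-1)}\le pn$ for $n\geq1$, and that $\partial^n$ has norm at most $|n!|\rho_1^{-n}$ on $\cO(U)$. So $\mathbb T$ acts on $\cO(U)$ by $x\mapsto\partial$, and it preserves $\mathcal B$. Consider the $\mathbb T$-module
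\[
\mathcal E=\Big\{(h_i)\in\mathbb T^l:\ \sum_ih_i(\partial)v_i\in\mathcal B\Big\}.
\]
We have $[z\partial,\partial^n]=-n\partial^n$ and $z\partial v_i=(\zeta_i\partial-2k)v_i$. As $z\partial$ preserves $\mathcal B$, the module $\mathcal E$ is stable under
\[
\nabla(h_i)=(xh_i'-\zeta_ixh_i).
\]

Take $f\in\mathcal N$ with a pole in $B_1$. The bound in \eqref{ML} shows that $\partial^{2k-1}f=\sum h_i(\partial)v_i$ with $h_i\in\mathbb T$. Here $h_1\ne0$, since otherwise $\partial^{2k-1}f$ would extend analytically across $B_1$. So $\mathcal E$ contains an element with nonzero first component.

\smallskip\noindent\emph{Step 3: isolating one disc.}
Among these elements choose $h$ with the fewest nonzero components. Suppose that $h_j\ne0$ for some $j\ne1$. The element $h_j\nabla h-(\nabla h)_jh$ of $\mathcal E$ has fewer nonzero components, so its first component vanishes. This means that
\[
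(h_1/h_j)'=(\zeta_1-\zeta_j)\,h_1/h_j .
\]
So $h_1/h_j$ has no zeros or poles, and $\exp((\zeta_1-\zeta_j)x)\in\mathbb T$. But this series has radius of convergence $p^{-1/(p-1)}/|\zeta_1-\zeta_j|<p^{-1/(p-1)}/\rho$, a contradiction.

Thus $h_1(\partial)v_1\in\mathcal B$. By Weierstrass preparation we may take $h_1$ to be a nonzero polynomial. The element $(z-\zeta_1)^2\partial+2k(z-\zeta_1)$ of $\mathfrak g$ sends $(z-\zeta_1)^{-n}$ to $(2k-n)(z-\zeta_1)^{1-n}$. Applying it $\deg h_1$ times gives a nonzero multiple of $v_1$, so $v_1\in\mathcal B$.
\end{proof}

\section{A Shimura--Shintani kernel for rigid meromorphic cocycles}\label{sec:main}

We can now prove the results stated in the introduction.

\begin{theorem}\label{main}
Theorems A, B and C hold. If $(\sigma,\psi)$ has character $\chi$, then so does $\Omega$. If $\sigma$ is not supported on $\Z_p$ and $r\ne s$, then $\Omega\{r,s\}(z)$ is classical for at most countably many $z\in\cX$.
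\end{theorem}

\begin{proof}
\emph{Step 1: modularity.}
Write $\sigma=\sigma'+\sigma''$, where $\sigma'$ is supported on $\Z_p$ and $\sigma''$ vanishes on $\Q_p$. Write $\Omega=\Omega'+\Omega''$ accordingly. Applying $\pi$ to Theorem \ref{split} shows that $\Omega'$ is a classical cusp form with coefficients in $\MS^\Gamma(\cA)$, of the level stated in Theorem B. Together with Theorem \ref{oc} for $\Omega''$, this proves Theorem A and the assertion on characters. Together with Corollary \ref{resclassical}, it proves that (2) implies (1) in Theorem C.

\smallskip\noindent\emph{Step 2: the converse statements.}
Assume $\sigma''\ne0$, and fix a level $R$ and cusps $r\ne s$. For a relation $\mu$ of $M_{k+1/2}(R)$, put $J_\mu=\sum\mu_Dw(D)J_{k,D}$. Every nonempty open subset of $\cL$ contains a set $O$ as in Lemma \ref{poles}. The relations have finite codimension among all finitely supported sequences. So by that lemma, some $J_\mu\{r,s\}$ has a pole in $O$.

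In particular $J_\mu\ne0$, and by \eqref{relations} the series $\Omega$ is not classical of level $R$. This completes the proof of Theorem B. Moreover $\Omega\{r,s\}(z)$ can lie in $M_{k+1/2}(R)$ only at the countably many zeros of $J_\mu\{r,s\}$. As there are countably many levels, the last assertion follows.

Finally, suppose that (1) of Theorem C holds with level $R$. Let $\mathcal N$ be the span of the values of all the $J_\mu$ at all pairs of cusps. It is stable under $\Gamma$ and killed by $\lambda$. We have just seen that it satisfies the hypothesis of Proposition \ref{morita}. Hence (2) holds.
\end{proof}

Like \eqref{KZ}, the series $\Omega$ intertwines the Hecke operators in its two variables. For a prime $\ell\nmid2p$, put $T_\ell J\{x,y\}=\ell^{k-1}\sum_\alpha J\{\alpha x,\alpha y\}|\alpha$. Here $\alpha$ runs through the integral matrices of determinant $\ell$, modulo $\SL_2(\Z)$ on the left.

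\begin{proposition}
Let $k\ge3$ be odd and $\psi=1$, and let $(\sigma,\psi)$ have character $\chi$. Then $T_{\ell^2}\Omega=\chi(\ell)\,T_\ell\Omega$, where $T_{\ell^2}$ acts on the $q$-expansion and $T_\ell$ acts on the coefficients.
\end{proposition}

\begin{proof}
Let $Q$ have discriminant $D\in\Z$. If $Q\in\ell^{-1}\Lambda-\Lambda$, then $Q$ lies in exactly one of the modules $\Lambda|\alpha$. If $Q\in\Lambda$, then it lies in as many as it has zeros in $\PP(\mathbb F_\ell)$. This number is $1+(\frac D\ell)$ for $Q\notin\ell\Lambda$ and $1+\ell$ for $Q\in\ell\Lambda$. Hence
\[
T_\ell J_{k,D}=\ell^{2k-1}J_{k,\ell^2D}+\Big(\frac D\ell\Big)\ell^{k-1}J_{k,D}+J_{k,D/\ell^2},
\]
where the last term is zero if $\ell^2\nmid D$. For square $D$ we first obtain this for $x,y\in\HH$, and then apply Theorem \ref{split} and Lemma \ref{inject}. Put $x_D=w(D)J_{k,D}$. Since $w(\ell^2D)=\chi(\ell)\ell^{2k-1}w(D)$, we get
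\[
\chi(\ell)\,T_\ell x_D=x_{\ell^2D}+\chi(\ell)\Big(\frac D\ell\Big)\ell^{k-1}x_D+\chi(\ell)^2\ell^{2k-1}x_{D/\ell^2}.
\]
The right side is the $D$-th coefficient of $T_{\ell^2}\Omega$ by \cite[Theorem 1.7]{Shi}.
\end{proof}

We end with the literal analogue of \eqref{KZ}, in which the $p$-adic valuation of $D$ is unbounded. It shows that Theorem A needs $\sigma$ to have compact support. Let $p$ be odd, and choose square roots of the elements of $\Q_p^\times$ such that $\sqrt{u^2D}=u\sqrt D$ for all $u\in p^\Z(1+p\Z_p)$. Now $\cX$ is the complement in $\C_p$ of all quadratic extensions of $\Q_p$.

\begin{proposition}\label{all}
Let $p$ and $k\ge3$ be odd, and let $\psi=1$. On each affinoid of $\cX$, the series
\[
\Omega^{\rm all}=\sum_{D>0}D^{k-1/2}J_{k,D}\,q^D
\]
is a uniform limit of $q$-expansions of overconvergent cusp forms of weight $k+1/2$ and level $4p$. It is not itself such a form.
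\end{proposition}

\begin{proof}
Let $\Omega_i$ be the part of the sum where $D$ has valuation $2i$ or $2i+1$. It is the series $\Omega$ for a function $\sigma$ invariant under $1+p\Z_p$. By Theorem \ref{main} and Remark \ref{descent}, it is an overconvergent cusp form of level $4p$. The identity $J_{k,p^2D}=p^{-k}J_{k,D}$ gives $\Omega_i(q)=p^{i(k-1)}\Omega_0(q^{p^{2i}})$, so $\sum_i\Omega_i$ converges uniformly.

The same identity gives $U_{p^2}\Omega^{\rm all}=p^{k-1}\Omega^{\rm all}$. Ramsey \cite[Theorem 6.1]{Ram} proved that an overconvergent $U_{p^2}$-eigenform of weight $k+1/2$ and level $4p$, over a finite extension of $\Q_p$, is classical of that level if its eigenvalue has valuation less than $2k-1$. So if $\Omega^{\rm all}$ were overconvergent on an affinoid $U$, then $\Omega^{\rm all}\{0,\infty\}(z)$ would lie in $M_{k+1/2}(4p)$ for all $z\in U\cap\bar\Q_p$. By \eqref{relations} and the identity principle, the functions $J_{k,D}\{0,\infty\}$ would span a finite-dimensional space. This contradicts Lemma \ref{poles}.
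\end{proof}

\begin{thebibliography}{BDGR}

\bibitem[BDGR]{BDGR} L.~Beneish, H.~Darmon, L.~Gehrmann and M.~Roset, \emph{The Gross--Kohnen--Zagier theorem via $p$-adic uniformization}, arXiv:2403.18688.

\bibitem[Col]{Col} R.~Coleman, \emph{Classical and overconvergent modular forms of higher level}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 395--403.

\bibitem[DGL]{DGL} H.~Darmon, L.~Gehrmann and M.~Lipnowski, \emph{Rigid meromorphic cocycles for orthogonal groups}, arXiv:2308.14433.

\bibitem[DI]{DI} F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, in: Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17} (1995), 39--133.

\bibitem[DPV]{DPV} H.~Darmon, A.~Pozzi and J.~Vonk, \emph{Diagonal restrictions of $p$-adic Eisenstein families}, Math. Ann. \textbf{379} (2021), 503--548.

\bibitem[DT]{DT} S.~Dasgupta and J.~Teitelbaum, \emph{The $p$-adic upper half plane}, in: $p$-adic Geometry, Univ. Lecture Ser. \textbf{45}, Amer. Math. Soc., 2008, 65--121.

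\bibitem[DV1]{DV1} H.~Darmon and J.~Vonk, \emph{Singular moduli for real quadratic fields: a rigid analytic approach}, Duke Math. J. \textbf{170} (2021), 23--93.

\bibitem[DV2]{DV2} H.~Darmon and J.~Vonk, \emph{Real quadratic Borcherds products}, Pure Appl. Math. Q. \textbf{18} (2022), 1803--1865.

\bibitem[FM]{FM} J.~Funke and J.~Millson, \emph{Spectacle cycles with coefficients and modular forms of half-integral weight}, arXiv:1108.5309.

\bibitem[GZ]{GZ} L.~G\"ottsche and D.~Zagier, \emph{Jacobi forms and the structure of Donaldson invariants for $4$-manifolds with $b_+=1$}, Selecta Math. \textbf{4} (1998), 69--115.

\bibitem[Has]{Has} H.~Hassan, \emph{$p$-adic higher Green's functions for Stark--Heegner cycles}, arXiv:2509.09446.

\bibitem[Kat]{Kat} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular Functions of One Variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

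\bibitem[KZ1]{KZ1} W.~Kohnen and D.~Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[KZ2]{KZ2} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular Forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[Mor]{Mor} Y.~Morita, \emph{Analytic representations of $\SL_2$ over a $p$-adic number field, II}, in: Automorphic Forms of Several Variables, Progr. Math. \textbf{46}, Birkh\"auser, 1984, 282--297.

\bibitem[Neg1]{Neg1} I.~Negrini, \emph{A Shimura--Shintani correspondence for rigid analytic cocycles of higher weight}, arXiv:2208.05903.

\bibitem[Neg2]{Neg2} I.~Negrini, \emph{A Shintani lift for rigid cocycles}, arXiv:2404.12936.

\bibitem[OS]{OS} S.~Orlik and M.~Strauch, \emph{On the irreducibility of locally analytic principal series representations}, Represent. Theory \textbf{14} (2010), 713--746.

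\bibitem[Park]{Park} J.~Park, \emph{$p$-adic family of half-integral weight modular forms via overconvergent Shintani lifting}, arXiv:math/0607146.

\bibitem[Ram]{Ram} N.~Ramsey, \emph{The half-integral weight eigencurve}, with an appendix by B.~Conrad, Algebra Number Theory \textbf{2} (2008), 755--808.

\bibitem[Shi]{Shi} G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem[Ste]{Ste} G.~Stevens, \emph{$\Lambda$-adic modular forms of half-integral weight and a $\Lambda$-adic Shintani lifting}, Contemp. Math. \textbf{174} (1994), 129--151.

\bibitem[Tei]{Tei} J.~Teitelbaum, \emph{Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel}, Invent. Math. \textbf{101} (1990), 395--410.

\bibitem[Zag]{Zag} D.~Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. \textbf{104} (1991), 449--465.

\end{thebibliography}

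\end{document}
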